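# A short proof of the quantum mean-field gyrokinetic limit to the 2D Euler equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ben Porat derived the two-dimensional incompressible Euler equation from the $N$-body von Neumann equation with Coulomb interaction and a strong magnetic field. The derivation rests on Serfaty's commutator inequality. We give a short proof of the theorem that includes a proof of that inequality. The main observation is that the planar Coulomb kernel, plus or minus a multiple of the commutator kernel, is an average of Coulomb kernels in deformed coordinates. The commutator inequality therefore follows at once from the elementary lower bound on the energy. The quantum dynamics enters through one commutator.

## 1. The theorem

Let $x^\perp$ be the rotation of $x\in\mathbb R^2$ by $+\pi/2$, and let $V(x)=-\frac1{2\pi}\log|x|$. Fix $N\ge2$, $0<\epsilon\le1$ and $\hbar>0$. Write $X=(x_1,\dots,x_N)\in\mathbb R^{2N}$. On $L^2(\mathbb R^{2N})$, whose inner product $(\cdot,\cdot)$ is antilinear in the first slot, set

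$$
v_j=-i\hbar\nabla_j+\frac{x_j^\perp}{2\epsilon},\qquad
H_0=\frac12\sum_j\big(|v_j|^2+|x_j|^2\big),\qquad
H=H_0+\frac1{N\epsilon}\sum_{p<q}V(x_p-x_q).
$$

Let $R$ be a density operator, with eigenvalues $\lambda_n>0$ and orthonormal eigenvectors $\Psi_n$. We say that $R$ has *finite energy* if $\operatorname{tr}(\sqrt R\,H_0\sqrt R)<\infty$. The solution of the von Neumann equation is $R(t)=e^{-itH/\hbar}Re^{itH/\hbar}$. We write

$$
\langle A\rangle_t=\sum_n\lambda_n\operatorname{Re}\big(\Psi_n(t),A\Psi_n(t)\big),\qquad \Psi_n(t)=e^{-itH/\hbar}\Psi_n,
$$

in the sense of quadratic forms, and often omit $t$. Section 4.1 checks that these objects are well defined.

The target equation is

$$
\partial_t\omega+\operatorname{div}(u\omega)=0,\qquad u=(\nabla\psi)^\perp,\qquad \psi=-V*\omega. \tag{1}
$$

Thus $u$ is the Biot–Savart velocity, as in [BP, §3 and Appendix A]. We make the following assumption, which is contained in the hypotheses of [BP].

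**(E)** Equation (1) holds on $[0,T]$, and each $\omega(t)$ is a compactly supported probability density. For some $\alpha\in(0,1)$,

$$
\omega\in C^1([0,T];C^{0,\alpha}),\qquad u\in C^1([0,T];C^{1,\alpha}_{\rm loc}\cap L^\infty),\qquad \nabla u\in L^\infty([0,T]\times\mathbb R^2).
$$

For pairwise distinct points $x_j$, a signed density $\sigma$ and a kernel $k$, put

$$
\mu_X=\frac1N\sum_j\delta_{x_j},\qquad
Q_{X,\sigma}[k]=\iint_{x\ne y}k(x,y)\,d(\mu_X-\sigma)^{\otimes2},\qquad
F(X,\sigma)=Q_{X,\sigma}[V(x-y)].
$$

Configurations with coinciding points form a null set and play no role in expectations. With $\mathfrak U=\sum_{k,l}\partial_ku^l\,\partial_lu^k$, the modulated energy is

$$
\mathcal E(t)=\frac{\epsilon}{2N}\sum_j\big\langle|v_j-u(t,x_j)|^2+|x_j|^2\big\rangle_t+\frac12\big\langle F\big(X,\omega(t)+\epsilon\,\mathfrak U(t)\big)\big\rangle_t .
$$

Let $\rho(t)=\langle\mu_X\rangle_t$. If $R$ is permutation symmetric, then $\rho$ is the density $\rho_{N:1}$ of the first marginal, and expanding $F$ shows that $\mathcal E$ is exactly the functional of [BP].

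**Theorem 1.** *Assume (E). There is a constant $C$, depending only on $T$ and the Euler solution, such that for all $N,\epsilon,\hbar$ and every $R$ of finite energy,*

$$
\sup_{0\le t\le T}\Big(|\mathcal E(t)|+\|\rho(t)-\omega(t)\|_{H^{-2}}^2\Big)\le C\Big(|\mathcal E(0)|+\epsilon+\frac{\log N}{N}\Big).
$$

*In particular, suppose that $\mathcal E(0)\to0$ as $\frac1N+\epsilon+\hbar\to0$. Then for every $t\in[0,T]$ we have $\mathcal E(t)\to0$, and $\rho(t)\to\omega(t)$ weakly in the sense of measures.*

The last assertion is the main theorem of [BP]. There $R$ is assumed to be symmetric and to satisfy $\operatorname{tr}(\sqrt R(1+H_0)^2\sqrt R)<\infty$, which implies finite energy.

## 2. Previous work and what is new

**The limit.** Brenier [Br] introduced the modulated energy method for the gyrokinetic limit of the Vlasov–Poisson system. Han-Kwan and Iacobelli [HI] treated classical particles. Golse and Paul [GP] and Rosenzweig [R1] treated quantum particles without a magnetic field, and Ben Porat [BP] proved the magnetic quantum result.

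The proof in [BP] differentiates $\mathcal E$ term by term, including the pressure corrector $\epsilon\mathfrak U$. The arXiv version presents this computation as formal and leaves its justification to the reader. The proof also quotes three results from [S]: a lower bound for $F$, a coercivity estimate, and the commutator inequality.

**The commutator inequality.** This is the deep input. It is due to Leblé and Serfaty [LS] and Serfaty [S]. It was simplified, sharpened or extended by Rosenzweig [R2], Nguyen, Rosenzweig and Serfaty [NRS], Rosenzweig and Serfaty [RS], Hess-Childs, Rosenzweig and Serfaty [HRS], and, for other kernels, Lee and Rose [LR].

These proofs have two ingredients. The first is an estimate for regular densities or kernels, obtained from the stress-energy tensor or from Calderón or Kato–Ponce type bounds. The second is a renormalization, in which one smears the charges or truncates the potential and estimates the resulting error in the commutator. The survey [R3] describes renormalization as the most technical step. The multiscale method of Nguyen and Serfaty [NS] avoids the inequality, but it concerns first-order classical systems and needs stronger hypotheses on the data.

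**What is new.**

1. The planar commutator inequality is deduced from the lower bound for $F$ alone, by the exact identity (4) below. Neither of the two ingredients above is needed. The inequality is known, and our error term agrees with the sharp one of [RS] up to $O(1/N)$. To our knowledge the proof is new. It is specific to the logarithmic kernel.
2. We do not differentiate $\mathcal E$. We differentiate one first-order observable, and its commutator with the velocity operator has a single term. The pressure corrector plays no part in this computation, and the rigorous justification is a density argument.

As by-products, finite energy suffices, symmetry is unnecessary, and the estimate is uniform in $\hbar$.

**Borrowed ideas.** The lower bound in Lemma 2 is known. We prove it by decomposing $V$ into positive definite kernels, as in [FL, HRS]. Identity (4) is a form of Harnack's inequality along a holomorphic motion, a familiar device in quasiconformal theory [A]; see [P] for energies under such motions. It also resembles the Cauchy integral trick for commutators in [CRW]. The cancellation in (7) is the usual guiding-centre cancellation, as in [GS, Br].

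Apart from standard real analysis and spectral theory, we quote only a classical criterion for essential self-adjointness, stated in Section 4.1.

## 3. Two inequalities for the Coulomb energy

In this section the points $x_j$ are distinct, $\sigma$ is a compactly supported probability density with $\sigma\le m$, and $\nu=\mu_X-\sigma$. We write $\hat\nu(\xi)=\int e^{-i\xi\cdot x}\,d\nu(x)$.

**Lemma 2 (lower bound).**

$$
F(X,\sigma)+\frac{1+\log N+2\pi m}{4\pi N}\ \ge\ \frac1{4\pi^2}\int|\hat\nu(\xi)|^2\,\frac{e^{-|\xi|^2/4N}}{|\xi|^2}\,d\xi\ \ge\ 0. \tag{2}
$$

*Proof.* Frullani's formula gives

$$
4\pi V(x)=\int_0^\infty\big(e^{-s|x|^2}-e^{-s}\big)\frac{ds}s .
$$

For fixed $x$ the integrand has one sign, and $|V(x-y)|$ is integrable against $|\nu|^{\otimes2}$ off the diagonal, so Fubini's theorem applies. The measure $\nu^{\otimes2}$ has total mass $0$ and gives mass $1/N$ to the diagonal. Hence

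$$
4\pi F(X,\sigma)=\int_0^\infty\Big(G(s)-\frac{1-e^{-s}}N\Big)\frac{ds}s,\qquad G(s)=\iint e^{-s|x-y|^2}\,d\nu^{\otimes2}.
$$

Expanding $G$ and dropping nonnegative terms gives

$$
G(s)\ge\frac1N-2\iint e^{-s|x-y|^2}\,d\mu_X(x)\,\sigma(y)\,dy\ge\frac1N-\frac{2\pi m}s .
$$

So the range $s>N$ contributes at least $-2\pi m/N$. On the range $s<N$, use $\int_0^N(1-e^{-s})\frac{ds}s\le1+\log N$ together with

$$
\int_0^NG(s)\frac{ds}s=\int_0^N\!\!\int|\hat\nu|^2\,\frac{e^{-|\xi|^2/4s}}{4\pi s^2}\,d\xi\,ds=\frac1\pi\int|\hat\nu|^2\,\frac{e^{-|\xi|^2/4N}}{|\xi|^2}\,d\xi. \qquad\square
$$

For a vector field $u$ on $\mathbb R^2$, define

$$
K_u(x,y)=\big(u(x)-u(y)\big)\cdot\nabla V(x-y),\qquad \delta_N=\frac{1+\log N+8\pi m}{4\pi N}.
$$

Note that $\delta_N$ is the error term of Lemma 2 with $4m$ in place of $m$.

**Lemma 3 (commutator inequality).** *If $u$ is $L$-Lipschitz with $L>0$, then*

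$$
\big|Q_{X,\sigma}[K_u]\big|\le4L\big(F(X,\sigma)+\delta_N\big). \tag{3}
$$

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. For real $\theta$ and $x\neq y$, set

$$
\Phi_\theta(x)=x+\frac{e^{i\theta}u(x)}{2L},\qquad w=\frac{u(x)-u(y)}{2L\,(x-y)}.
$$

Then $|w|\le\frac12$ and $K_u(x,y)=-\frac L\pi\operatorname{Re}w$. Since $\Phi_\theta(x)-\Phi_\theta(y)=(x-y)(1+e^{i\theta}w)$,

$$
V\big(\Phi_\theta(x)-\Phi_\theta(y)\big)=V(x-y)+\frac1{2\pi}\operatorname{Re}\sum_{n\ge1}\frac{(-e^{i\theta}w)^n}{n}.
$$

Integrate against the probability measure $(1\pm\cos\theta)\frac{d\theta}{2\pi}$. Only the term $n=1$ of the series survives, and we obtain

$$
V(x-y)\pm\frac{K_u(x,y)}{4L}=\int_0^{2\pi}V\big(\Phi_\theta(x)-\Phi_\theta(y)\big)\,(1\pm\cos\theta)\,\frac{d\theta}{2\pi}. \tag{4}
$$

We have $|\Phi_\theta(x)-\Phi_\theta(y)|\ge\frac12|x-y|$, so $\Phi_\theta$ is injective and its inverse is $2$-Lipschitz. Consequently the points of $X_\theta=(\Phi_\theta(x_j))_j$ are distinct, and the push-forward $\sigma_\theta$ of $\sigma$ by $\Phi_\theta$ is a compactly supported probability density bounded by $4m$.

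Now integrate (4) against $\nu^{\otimes2}$ off the diagonal. Fubini's theorem applies because the series is uniformly bounded. By Lemma 2,

$$
F(X,\sigma)\pm\frac{Q_{X,\sigma}[K_u]}{4L}=\int_0^{2\pi}F(X_\theta,\sigma_\theta)\,(1\pm\cos\theta)\,\frac{d\theta}{2\pi}\ \ge\ -\delta_N. \qquad\square
$$

**Remark.** Move both $X$ and $\sigma$ by $\mathrm{id}+zu$, with $z\in\mathbb C$. Then $F+\delta_N$ becomes a nonnegative harmonic function of $z$ in the disc $|z|<1/(2L)$, and (3) is Harnack's bound on its derivative at $0$. The weights $1\pm\cos n\theta$ give, by the same proof, estimates of every order of the type studied in [RS]:

$$
\Big|Q_{X,\sigma}\big[\nabla^{\otimes n}V(x-y):(u(x)-u(y))^{\otimes n}\big]\Big|\le2\,n!\,(2L)^n\big(F(X,\sigma)+\delta_N\big).
$$

We need only $n=1$.

## 4. The evolution identity

### 4.1. Preliminaries

We use Kato's criterion ([K]; see also [ReS, §X.4] and [LeS]):

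> If $A\in C^1(\mathbb R^d;\mathbb R^d)$, and $W\in L^2_{\rm loc}(\mathbb R^d)$ is real and bounded below, then $(-i\nabla+A)^2+W$ is essentially self-adjoint on $C_c^\infty(\mathbb R^d)$.

Constants $c$ may depend on $N,\epsilon,\hbar$ and are used only qualitatively. Constants $C$ depend only on $T$ and the Euler solution.

Write $H=\frac12\sum_j|v_j|^2+W(X)$. Then $W\in L^2_{\rm loc}\cap W^{1,1}_{\rm loc}$. From

$$
-|x|\le V(x)\le|x|^{-1}
$$

we get $W\ge\frac14|X|^2-c$. So $H$ and $H_0$ are essentially self-adjoint on $C_c^\infty$.

Let $\Sigma$ be the completion of $C_c^\infty$ in the norm $\|\Psi\|_\Sigma^2=\|\Psi\|_{H^1}^2+\||X|\Psi\|_2^2$. Since $\operatorname{div}(x/|x|)=1/|x|$ in the plane, integration by parts gives

$$
\int\frac{|\Psi|^2}{|x_p-x_q|}\,dX\le2\|\Psi\|_2\|\nabla_p\Psi\|_2 .
$$

Hence $\int|W||\Psi|^2\le c\|\Psi\|_\Sigma^2$, and the form norms of $H$ and $H_0$ are both equivalent to $\|\cdot\|_\Sigma$. It follows that $e^{-itH/\hbar}$ is a bounded, strongly continuous group on $\Sigma$ that preserves the quadratic form of $H$. Finite energy means that $\sum_n\lambda_n\|\Psi_n\|^2_\Sigma<\infty$. Thus every continuous quadratic form on $\Sigma$ has a finite expectation that is continuous in $t$, and $\langle H\rangle_t$ is constant.

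The vorticity is transported by the bounded Lipschitz field $u$, so its supports lie in a fixed ball. Together with (E) and $\psi=-V*\omega$, this gives

$$
\frac{\psi}{1+|x|}\in C^1([0,T];L^\infty),\qquad |\nabla u(t,x)|\le\frac{C}{(1+|x|)^2}. \tag{5}
$$

From now on $L>0$ is a Lipschitz constant for all the $u(t)$, and $m=\sup_t\|\omega(t)\|_\infty$. We abbreviate

$$
F=F(X,\omega(t)),\qquad Q=Q_{X,\omega(t)},\qquad K=K_{u(t)},\qquad u_j=u(t,x_j).
$$

Note that $|K|\le L/2\pi$.

### 4.2. One observable

Since $u\cdot\nabla(V*\omega)=-u\cdot\nabla\psi=0$, equation (1) and the oddness of $\nabla V$ give

$$
\int K(x,y)\,\omega(y)\,dy=-V*\operatorname{div}(u\omega)=-\partial_t\psi,\qquad
\iint K\,\omega^{\otimes2}=2\int\omega\,u\cdot\nabla(V*\omega)=0 .
$$

This has two consequences. First, $E_0=\frac12\int\omega\,(V*\omega)$ is constant, because its derivative is $-\int\omega\,\partial_t\psi=\iint K\omega^{\otimes2}=0$. Second,

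$$
\frac12Q[K]=\frac1{N^2}\sum_{p<q}K(x_p,x_q)+\frac1N\sum_j\partial_t\psi(t,x_j). \tag{6}
$$

The observable we differentiate is

$$
B(t)=\sum_j\big(\psi(t,x_j)-\epsilon\,u_j\cdot v_j\big).
$$

Its $j$-th term is the stream function at the guiding centre $x_j+\epsilon v_j^\perp$, expanded to first order. By (5) and (E), $B$ is a $C^1$ function of $t$ with values in the bounded operators $\Sigma\to L^2$. It is symmetric because $\operatorname{div}u=0$.

Put $\kappa(t)=\frac\epsilon N\langle H_0\rangle_t\ge0$ and

$$
M(t)=\frac1N\big\langle\epsilon H+B(t)\big\rangle_t+E_0=\kappa+\frac12\langle F\rangle-\frac\epsilon N\sum_j\langle u_j\cdot v_j\rangle .
$$

The second expression follows by expanding $F$. Finally, let $S_j=\sum_{k,l}v_j^k\,\partial_ku^l(t,x_j)\,v_j^l$, understood as a quadratic form on $\Sigma$.

**Lemma 4.** *For $R$ of finite energy and $0\le t\le T$,*

$$
M(t)-M(0)=\int_0^t\Big\langle\frac12Q[K]+\frac\epsilon N\sum_j\big(u_j\cdot x_j-\partial_tu_j\cdot v_j-S_j\big)\Big\rangle_s\,ds .
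$$

*Proof.* Since $\langle H\rangle$ and $E_0$ are constant, the left side equals $\frac1N\big(\langle B(t)\rangle_t-\langle B(0)\rangle_0\big)$. For a pure state $\Psi(t)$, both sides are continuous quadratic forms in $\Psi(0)\in\Sigma$. By summation and density it suffices to treat a pure state with $\Psi(0)\in D(H)$. Then $\Psi\in C^1(\mathbb R;L^2)\cap C(\mathbb R;D(H))$, and the symmetry of $B$ gives

$$
\frac d{dt}(\Psi,B\Psi)=\sum_j\big\langle\partial_t\psi(t,x_j)-\epsilon\,\partial_tu_j\cdot v_j\big\rangle+\frac2\hbar\operatorname{Im}(B\Psi,H\Psi).
$$

In view of (6), it remains to show that for each $\Psi\in D(H)$, with expectations taken in $\Psi$,

$$
\frac2\hbar\operatorname{Im}(B\Psi,H\Psi)=\frac1N\sum_{p<q}\langle K(x_p,x_q)\rangle+\epsilon\sum_j\langle u_j\cdot x_j-S_j\rangle .
$$

Both sides are continuous in the graph norm of $H$, since $K$, $u$ and $\nabla u$ are bounded. So we may take $\Psi\in C_c^\infty$, and then $B\Psi\in C_c^1$.

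*Kinetic part.* We have $\frac i\hbar[v_j^k,f(x_j)]=\partial_kf(x_j)$ and $\frac i\hbar[v_j^1,v_j^2]=\frac1\epsilon$. Since $u^\perp=-\nabla\psi$,

$$
\frac i\hbar[v_j^k,B]=\partial_k\psi(x_j)+(u_j^\perp)^k-\epsilon\,\partial_ku(x_j)\cdot v_j=-\epsilon\,\partial_ku(x_j)\cdot v_j. \tag{7}
$$

Integrate by parts once, and use that $(Bv_j^k\Psi,v_j^k\Psi)$ is real. This yields

$$
\frac2\hbar\operatorname{Im}\big(B\Psi,\tfrac12|v_j|^2\Psi\big)=\frac1\hbar\sum_k\operatorname{Im}\big([v_j^k,B]\Psi,v_j^k\Psi\big)=-\epsilon\langle S_j\rangle .
$$

*Potential part.* The operator $B$ is the sum of $i\epsilon\hbar\sum_ju_j\cdot\nabla_j$ and multiplication by a real function. Since $W\in W^{1,1}_{\rm loc}$ and $\operatorname{div}u=0$,

$$
\frac2\hbar\operatorname{Im}(B\Psi,W\Psi)=-\epsilon\sum_j\int W\,u_j\cdot\nabla_j|\Psi|^2=\epsilon\sum_j\int(u_j\cdot\nabla_jW)\,|\Psi|^2 .
$$

Finally, $\epsilon\sum_ju_j\cdot\nabla_jW=\epsilon\sum_ju_j\cdot x_j+\frac1N\sum_{p<q}K(x_p,x_q)$. $\square$

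## 5. Proof of Theorem 1

Set

$$
D(t)=\kappa(t)+\tfrac12\big(\langle F\rangle_t+\delta_N\big),\qquad \gamma=\epsilon+\frac{\log N}N .
$$

The function $D$ is continuous, and both of its summands are nonnegative, the second by Lemma 2. Also $\delta_N\le C\gamma$.

All lower-order terms will be bounded by a multiple of

$$
r=\frac\epsilon N\sum_j\Big(1+\langle|x_j|^2\rangle^{1/2}+\langle|v_j|^2\rangle^{1/2}\Big).
$$

By Young's inequality,

$$
r\le\eta\kappa+(1+\eta^{-1})\epsilon\qquad\text{for every }\eta>0. \tag{8}
$$

**Comparison of $M$, $\mathcal E$ and $D$.** Since $u$ is bounded, $|M-D|\le Cr+\delta_N$. Next, let $P=V*\mathfrak U$. Expanding the definition of $\mathcal E$ gives

$$
\mathcal E-M=\frac\epsilon N\sum_j\Big\langle\tfrac12|u_j|^2-P(x_j)\Big\rangle+\epsilon\int P\,\Big(\omega+\frac\epsilon2\,\mathfrak U\Big).
$$

By (5), $|\mathfrak U|\le C(1+|x|)^{-4}$. Since $|V(x)|\le|x|+|x|^{-1}$, it follows that $|P|\le|V|*|\mathfrak U|\le C(1+|x|)$. So the integrals converge absolutely, and $|\mathcal E-M|\le Cr$. Taking $\eta$ small in (8), we get

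$$
|M-D|+|\mathcal E-D|\le\tfrac12D+C\gamma. \tag{9}
$$

**Grönwall's inequality.** By Lemma 3, the bound $|\langle S_j\rangle|\le L\langle|v_j|^2\rangle$, and the boundedness of $u$ and $\partial_tu$, the integrand in Lemma 4 is at most

$$
2L\big(\langle F\rangle+\delta_N\big)+2L\kappa+Cr\le C(D+\gamma).
$$

Combining this with (9) gives

$$
D(t)\le3D(0)+C\gamma+C\int_0^tD(s)\,ds .
$$

By (9) again, $D(0)\le2|\mathcal E(0)|+C\gamma$ and $|\mathcal E(t)|\le\frac32D(t)+C\gamma$. Grönwall's inequality now yields

$$
\sup_{0\le t\le T}\big(D(t)+|\mathcal E(t)|\big)\le C\big(|\mathcal E(0)|+\gamma\big). \tag{10}
$$

**Convergence of the density.** Let $\nu=\mu_X-\omega(t)$. Use (2) on $|\xi|^2\le N$, and $|\hat\nu|\le2$ on $|\xi|^2>N$. This gives

$$
\|\nu\|_{H^{-2}}^2=\int\frac{|\hat\nu(\xi)|^2}{(1+|\xi|^2)^2}\,d\xi\le4\pi^2e^{1/4}\,(F+\delta_N)+\frac{4\pi}N .
$$

By Jensen's inequality,

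$$
\|\rho(t)-\omega(t)\|_{H^{-2}}^2\le\big\langle\|\nu\|_{H^{-2}}^2\big\rangle_t\le C\big(D(t)+\gamma\big).
$$

Together with (10), this proves the estimate of Theorem 1.

If the right side of that estimate tends to $0$, then $\mathcal E(t)\to0$, and $\int\varphi\,\rho(t)\to\int\varphi\,\omega(t)$ for every $\varphi\in C_c^\infty$. Since $\rho(t)$ and $\omega(t)$ are probability measures, the convergence extends to every bounded continuous $\varphi$. $\square$
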